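\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=25cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\def\R{{\mathbb R}}
\def\Ga{\Gamma}
\def\wht{\widehat}
\def\<{\langle}
\def\>{\rangle}

\title{The strong Center Conjecture for self-dual convex sets\\ in buildings of type $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider closed convex subsets of a spherical building of type $A_n$ which contain no antipodal points and have nonempty interior, or more generally have full dimension in their simplicial convex hull. We show that a finite group of automorphisms preserving such a set fixes a point in it if the group contains a correlation. This holds in every rank, and the set need not be a subcomplex or lie in a hemisphere. For $n\leq 8$ the correlation is not needed. These are cases of the strong form of Tits' Center Conjecture.
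\end{abstract}

\section{Introduction}

Tits' Center Conjecture has a weak form, about convex subcomplexes, and a strong form, about arbitrary convex subsets. The latter reads as follows (compare \cite[Question 1.2]{LeebRamos}, \cite{BMR} and \cite[Sec.~7]{Edifices}).

\begin{conj}[Strong Center Conjecture]\label{conj}
Let $C$ be a closed convex subset of a spherical building $B$. If $C$ is not a subbuilding, then the group $Stab_{Aut(B)}(C)$ fixes a point of $C$.
\end{conj}

For convex subcomplexes of thick buildings the conjecture is a theorem of M\"uhlherr--Tits \cite{MuehlherrTits}, Leeb--Ramos-Cuevas \cite{LeebRamos} and Ramos-Cuevas \cite{Ramos}. The convex sets which arise from instability in Geometric Invariant Theory \cite{Mumford} are usually not subcomplexes. Their centers were found by Kempf \cite{Kempf} and Rousseau \cite{Rousseau}, and this approach was extended by Bate, Martin and R\"ohrle \cite{BMR}.

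Balser and Lytchak \cite{BalserLytchak} proved the conjecture when $\dim(C)\leq2$, and in all dimensions when $C$ has circumradius $\leq\frac\pi2$. Their argument for the first result is specific to dimension two. Kleiner and Leeb \cite[Question 1.5]{KleinerLeeb2} asked whether the bound on the circumradius is automatic. In type $A_n$ it is so for subcomplexes \cite{Ramos2}.

In type $A_n$ there is a basic obstacle to passing from subcomplexes to subsets. A convex subcomplex containing two subspaces also contains their intersection and their span. A convex subset is only known to contain one point of the edge joining these two vertices. We show that a group without fixed points nevertheless forces certain intersections to lie in $C$.

We call $C$ \emph{full} if it contains a nonempty open subset of a face of maximal dimension of its simplicial convex hull. Convex subsets with nonempty interior are full, and so are convex subcomplexes. A \emph{correlation} of a building of type $A_n$ is an automorphism which does not preserve types. We prove:

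\begin{thm}\label{thm:main}
Let $B$ be a spherical building of type $A_n$, $n\geq 2$, and let $C\subset B$ be a full closed convex subset without antipodal points. Let $\Ga\leq Stab_{Aut(B)}(C)$ be a group all of whose orbits in $C$ are finite. Then $\Ga$ fixes a point of $C$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\Ga$ contains a correlation, and $n$ is arbitrary;
\item[(ii)] $n\leq 8$.
\end{enumerate}
\end{thm}

Part (i) is the main result. It bounds neither the dimension of $C$ nor its circumradius, and it does not require $C$ to contain any face of $B$. Part (ii) covers dimensions up to $7$.

The orbits are finite whenever $C$ meets only finitely many open faces. Hence:

\begin{cor}
In the building of a finite projective space, Conjecture~\ref{conj} holds for every full closed convex subset without antipodal points which is preserved by a correlation.
\end{cor}

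Galois groups also act with finite orbits. For a group of outer type $A_n$, such as a special unitary group, some element of the Galois group acts as a correlation. We obtain:

\begin{cor}
Let $G$ be an absolutely almost simple group of type $A_n$, $n\geq2$, over a field $k$, and let $B$ be its building over a separable closure of $k$. Suppose that $G$ is of outer type or that $n\leq 8$. Then every Galois stable full closed convex subset of $B$ without antipodal points contains a Galois fixed point. In particular, if $G$ is anisotropic, there is no such subset.
\end{cor}

These results fall short of the whole of Conjecture~\ref{conj}. We do not treat the other types, sets which are not full or contain antipodes, groups with infinite orbits, or type preserving groups for $n\geq 9$.

Our proof uses weighted configurations and their slope functions, as studied by Kapovich, Leeb and Millson \cite{KLM}. The barycenter of a configuration plays the role of the optimal direction of Kempf and Rousseau. We show that the slope function of a sufficiently rich semistable configuration in $C$ can only vanish on faces \emph{contained in $C$} (Proposition~\ref{prop:tight}). We then pick a vertex of $C$ of least slope and, among those, of least dimension. This choice is modelled on the theory of atoms in vertex transitive graphs of Mader \cite{Mader} and Watkins \cite{Watkins}, see also \cite{Hamidoune}. The correlation supplies a second such vertex of complementary dimension, and Proposition~\ref{prop:tight} puts the intersection of the two into $C$.

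\section{Preliminaries}

We regard spherical buildings as CAT(1) spaces, as in \cite{KleinerLeeb}, and we assume that their chambers are simplices. For general background see \cite{AbramenkoBrown} and \cite{BridsonHaefliger}. A subset is \emph{convex} if it contains the segment between any two of its points at distance $<\pi$. Its \emph{simplicial convex hull} is the smallest convex subcomplex containing it. All convex subsets are assumed to be nonempty.

\subsection{The cone over a spherical building}

Let $\wht B$ be the Euclidean cone over a spherical building $B$. It is a complete CAT(0) space. We denote its tip by $0$, write $|x|=d(0,x)$, and identify $B$ with $\{|x|=1\}$. For $A\subset B$ we write $\wht A$ for the cone over $A$. If $C$ is closed and convex, then so is $\wht C$.

The cone over an apartment is a Euclidean vector space, and any two points of $\wht B$ lie in such a cone. We may therefore form their scalar product $\<x,y\>$ and their sum $x+y$. These do not depend on the apartment: $x+y$ is twice the midpoint of $xy$, and
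$$d(x,y)^2=|x|^2-2\<x,y\>+|y|^2,\qquad |x+y|^2=|x|^2+2\<x,y\>+|y|^2.$$
The sum is commutative but in general not associative. The cone over a convex set is closed under sums. Two nonzero points have sum $0$ only if their directions are antipodal.

\begin{lem}\label{lem:product}
Let $z\in\wht B$. The function $\<\cdot,z\>$ has the following properties:
\begin{enumerate}
\item[(i)] $\<x+y,z\>\geq\<x,z\>+\<y,z\>$ for all $x,y\in\wht B$;
\item[(ii)] it is linear on the cone over each face;
\item[(iii)] it takes only finitely many values on the vertices of $B$.
\end{enumerate}
\end{lem}
\begin{proof}
For the midpoint $m$ of $xy$, the CAT(0) inequality gives
$$d(m,z)^2\leq\tfrac12d(x,z)^2+\tfrac12d(y,z)^2-\tfrac14d(x,y)^2,$$
with equality when $z$ is replaced by $0$. Subtracting gives (i). Any face lies in an apartment whose cone contains $z$. This proves (ii), and also (iii), because the Weyl group is finite.
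\end{proof}

\subsection{Weighted configurations}

A \emph{configuration} in $\wht C$ is a finite formal sum $\mu=\sum m_i\delta_{z_i}$ with $m_i>0$ and $z_i\in\wht C$. We put
$$f_\mu(y):=\sum m_i\<y,z_i\>.$$
Up to sign, this is the slope function of \cite{KLM}. It has the three properties in Lemma~\ref{lem:product}. We call $\mu$ \emph{semistable} if $f_\mu\leq0$ on $\wht B$.

\begin{lem}\label{lem:bary}
Let $C\subset B$ be closed and convex and let $\mu$ be a configuration in $\wht C$. The function $f_\mu(y)-\frac12|y|^2$ attains its maximum on $\wht B$ at a unique point $b(\mu)$, and $b(\mu)\in\wht C$. The following are equivalent: $b(\mu)=0$; $\mu$ is semistable; $f_\mu\leq0$ on $\wht C$.
\end{lem}
\begin{proof}
Let $M=\sum m_i$. Up to an additive constant, our function equals
$$-\frac1{2M}\sum m_i\,d(y,Mz_i)^2.$$
So it is maximal exactly at the barycenter of the points $Mz_i$ with weights $m_i/M$, which exists and is unique in a complete CAT(0) space \cite[Sec.~4]{Sturm}. The nearest point projection to $\wht C$ does not increase the distances to these points. Hence $b(\mu)\in\wht C$.

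If $f_\mu(y)>0$, our function is positive at $\varepsilon y$ for small $\varepsilon>0$, so $b(\mu)\neq0$. If $b(\mu)\neq 0$, it is positive at $b(\mu)$, so $f_\mu$ is positive at this point of $\wht C$.
\end{proof}

\subsection{Buildings of type $A_n$}\label{sec:An}

Let $B$ be of type $A_n$, $n\geq2$, and put $N=n+1$. Then $B$ is the flag complex of a (generalized) projective space, see \cite[Ch.~6]{Tits}. We speak of its \emph{subspaces}, with the dimension normalized so that the vertices of $B$ are the subspaces of dimensions $1,\dots,N-1$. There are also the two trivial subspaces $0$ and $V$. We write $U\cap T$ for the intersection and $U\vee T$ for the span. Thus
$$\dim(U\cap T)+\dim(U\vee T)=\dim U+\dim T.$$
Two vertices are antipodal if and only if they are complementary subspaces. A correlation reverses inclusions and sends dimension $u$ to dimension $N-u$. Reversing the inclusions gives the \emph{dual} description of the same building.

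The subspaces in an apartment correspond to the subsets of $\{1,\dots,N\}$, and the cone over the apartment is $\{x\in\R^N:\sum x_i=0\}$. For a subspace $U$ of dimension $u$ let $[U]\in\wht B$ be the point $\mathbf 1_U-\frac uN\mathbf 1$. It is $0$ if $U$ is trivial, and otherwise lies on the ray through the vertex $U$. Every automorphism $\gamma$, including a correlation, satisfies $\gamma[U]=[\gamma U]$. For subspaces $U,T$ of dimensions $u,t$ we have
\begin{equation}\label{eq:An}
\<[U],[T]\>=\dim(U\cap T)-\frac{ut}N,\qquad [U]+[T]=[U\cap T]+[U\vee T].
\end{equation}
In particular, $\<[U],[T]\>>0$ if $U$ and $T$ are vertices and one contains the other.

A \emph{root point} is a point $[L]+[H]$ with $L\subset H$, $\dim L=1$ and $\dim H=N-1$. In an apartment it has the form $e_i-e_j$, where $L=\{i\}$ and $H$ is the complement of $\{j\}$.

\section{Convex subsets}\label{sec:convex}

In this section $C$ is a full closed convex subset of a spherical building $B$, and $K$ is its simplicial convex hull. The two propositions below hold for buildings of any type.

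Since $C$ is full, we can choose a face $\sigma$ of maximal dimension in $K$ and points $z_1,\dots,z_d\in\wht C\cap\wht\sigma$ forming a basis of the vector space $E$ spanned by $\wht\sigma$. We fix this choice. A configuration in $\wht C$ is called \emph{spanning} if all the $z_i$ occur in it.

Define $\rho:\wht K\to E$ by the conditions $\<\rho(y),z_i\>=\<y,z_i\>$ for $i=1,\dots,d$. An apartment containing $\sigma$ meets $K$ in a convex subcomplex of dimension $\dim(\sigma)$, which therefore lies in the great sphere spanned by $\sigma$. Every point of $K$ lies in such an apartment. Hence
$$|\rho(y)|=|y|\qquad\text{for all }y\in\wht K.$$

\begin{prop}\label{prop:tight}
Let $\nu$ be a spanning semistable configuration in $\wht C$, and let
$$Z(\nu):=\{y\in\wht K: f_\nu(y)=0\}.$$
\begin{enumerate}
\item[(i)] $Z(\nu)$ is closed under sums. If it contains an interior point of a face, then it contains the face.
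\item[(ii)] The restriction of $\rho$ to $Z(\nu)$ preserves scalar products.
\item[(iii)] $Z(\nu)\subset\wht C$.
\end{enumerate}
\end{prop}
\begin{proof}
For $y,y'\in Z(\nu)$ we have $0\geq f_\nu(y+y')\geq f_\nu(y)+f_\nu(y')=0$. Moreover, $f_\nu$ is linear and nonpositive on the cone over each face. This proves (i).

The same computation forces equality in Lemma~\ref{lem:product}(i) for each point occurring in $\nu$, in particular for the $z_i$. Thus $\rho(y+y')=\rho(y)+\rho(y')$. Since $\rho$ preserves norms, (ii) follows.

For (iii), let $y\in Z(\nu)$ and write $\rho(y)=\sum a_iz_i$. The $a_i$ may be negative, but as $\nu$ is spanning,
$$\nu':=\nu+\varepsilon\sum a_i\delta_{z_i}$$
is still a configuration in $\wht C$ for small $\varepsilon>0$. For every $w\in\wht K$ we have
$$f_{\nu'}(w)-\tfrac12|w|^2=f_\nu(w)+\varepsilon\<\rho(w),\rho(y)\>-\tfrac12|w|^2
\leq\varepsilon|w||y|-\tfrac12|w|^2\leq\tfrac12\varepsilon^2|y|^2,$$
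and equality holds throughout for $w=\varepsilon y$. By Lemma~\ref{lem:bary}, the unique maximum point of the left hand side on $\wht B$ lies in $\wht C\subset\wht K$. So it equals $\varepsilon y$, and $y\in\wht C$.
\end{proof}

It follows that semistability can be tested on the vertices of $B$ which belong to $C$. We call these the \emph{vertices of $C$}.

\begin{prop}\label{prop:test}
Suppose that there is a spanning configuration $\mu$ in $\wht C$ with $f_\mu<0$ on $K$. Then a configuration $\nu$ in $\wht C$ is semistable provided that $f_\nu(v)\leq0$ for all vertices $v$ of $C$. In particular, $C$ has vertices.
\end{prop}
\begin{proof}
Suppose that $\nu$ is not semistable. By Lemmata~\ref{lem:bary} and \ref{lem:product}(ii), $f_\nu$ is positive at some vertex of $K$. Among these vertices choose $v$ for which $s:=-f_\mu(v)/f_\nu(v)$ is least. This is possible by Lemma~\ref{lem:product}(iii), and $s>0$.

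The function $f_{\mu+s\nu}$ is nonpositive on all vertices of $K$, hence on $\wht K$. So $\mu+s\nu$ is spanning and semistable, and $v\in Z(\mu+s\nu)$. By Proposition~\ref{prop:tight}, $v$ is a vertex of $C$, and $f_\nu(v)>0$. The last assertion follows by taking $\nu=\delta_{z_1}$, which is not semistable.
\end{proof}

In type $A_n$ we recover the lattice operations on the zero set of $f_\nu$.

\begin{lem}\label{lem:lattice}
Let $B$ be of type $A_n$ and let $\nu$ be a spanning semistable configuration in $\wht C$. Let $U,T$ be vertices of $C$ with $f_\nu([U])=f_\nu([T])=0$. If $W$ is one of the subspaces $U\cap T$, $U\vee T$ and is nontrivial, then $W$ is a vertex of $C$ and $f_\nu([W])=0$.
\end{lem}
\begin{proof}
The point $[U]+[T]$ lies in $Z(\nu)$. By \eqref{eq:An}, it spans the face whose vertices are the nontrivial subspaces among $U\cap T$ and $U\vee T$. Now apply parts (i) and (iii) of Proposition~\ref{prop:tight}.
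\end{proof}

\section{The strong Center Conjecture}

Let $B$ be of type $A_n$, $n\geq2$. We call $(C,\Ga)$ a \emph{counterexample} if $C\subset B$ is a full closed convex subset without antipodal points, and $\Ga\leq Stab_{Aut(B)}(C)$ has finite orbits but no fixed point in $C$.

We fix a counterexample and keep the notation of Section~\ref{sec:convex}. For $x\in\wht C$ we put $\mu_x:=\sum_{x'\in\Ga x}\delta_{x'}$. We begin with some properties shared by all counterexamples.

\begin{lem}\label{lem:counter}
Let $\mu:=\mu_{z_1}+\dots+\mu_{z_d}$.
\begin{enumerate}
\item[(i)] Every $\Ga$-invariant configuration in $\wht C$ is semistable.
\item[(ii)] $f_{\mu_x}(x)<0$ for all $x\in\wht C\setminus\{0\}$.
\item[(iii)] $f_\mu<0$ on $K$.
\end{enumerate}
\end{lem}
\begin{proof}
The barycenter of an invariant configuration is a fixed point in $\wht C$, so it is $0$. This gives (i).

Suppose that (ii) fails for $x$, and let $\Ga x=\{x_1,\dots,x_m\}$. By (i) and invariance, $f_{\mu_x}(x_i)=0$ for all $i$. Define $w_1=x_1$ and $w_k=w_{k-1}+x_k$, so that $w_k\in\wht C$. By induction,
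$$0\geq f_{\mu_x}(w_k)\geq f_{\mu_x}(w_{k-1})+f_{\mu_x}(x_k)=0.$$
Equality must hold in each summand, so $\<w_k,x_j\>=\sum_{i\leq k}\<x_i,x_j\>$ for all $j,k$. It follows that
$$|w_m|^2=\sum_{i,j}\<x_i,x_j\>=m\,f_{\mu_x}(x)=0.$$
If $k$ is the first index with $w_k=0$, then $w_{k-1}$ and $x_k$ have antipodal directions. This is a contradiction.

The configuration $\mu$ is spanning and semistable, and $Z(\mu)$ is $\Ga$-invariant. Suppose that $Z(\mu)$ contains a point $x\neq0$. By Proposition~\ref{prop:tight}, $x\in\wht C$ and
$$\sum_{x',x''\in\Ga x}\<x',x''\>=\Big|\sum_{x'\in\Ga x}\rho(x')\Big|^2\geq0.$$
This contradicts (ii), and proves (iii).
\end{proof}

From now on $\mu$ is the configuration of Lemma~\ref{lem:counter}. Proposition~\ref{prop:test} applies, so $C$ has vertices. For a vertex $T$ of $C$ we set
$$\kappa(T):=-f_\mu([T]).$$
The function $\kappa$ is positive and $\Ga$-invariant, and it takes finitely many values.

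\subsection{The self-dual case}

In this section we assume that $\Ga$ contains a correlation. Let $\kappa_0$ be the minimum of $\kappa$. We call a vertex $T$ of $C$ \emph{optimal} if $\kappa(T)=\kappa_0$. Let $u$ be the least dimension of an optimal vertex. The set of optimal vertices is $\Ga$-invariant, so there are also optimal vertices of dimension $N-u$.

\begin{lem}\label{lem:nested}
If $U$ and $U'$ are optimal vertices of dimensions $u$ and $N-u$, then $U\subset U'$.
\end{lem}
\begin{proof}
Let $P=U\cap U'$ and $p=\dim P$. We have $p>0$, since otherwise $U$ and $U'$ would be antipodal. Because the dimensions of $U$ and $U'$ add up to $N$, formula \eqref{eq:An} gives, for every subspace $T$,
\begin{equation}\label{eq:key}
\<[T],[U]\>+\<[T],[U']\>=\dim(T\cap U)+\dim(T\cap U')-\dim T.
\end{equation}
The subspaces $T\cap U$ and $T\cap U'$ lie in $T$ and meet in $T\cap P$. So the right hand side is at most $\dim(T\cap P)\leq p$. It equals $p$ for $T=U$, $T=U'$ and $T=P$.

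Consider the spanning configuration
$$\nu:=\mu+\frac{\kappa_0}p\,\big(\delta_{[U]}+\delta_{[U']}\big).$$
For every vertex $T$ of $C$ we have $f_\nu([T])\leq-\kappa(T)+\kappa_0\leq0$. By Proposition~\ref{prop:test}, $\nu$ is semistable. Moreover $f_\nu([U])=f_\nu([U'])=0$. By Lemma~\ref{lem:lattice}, $P$ is a vertex of $C$ and
$$0=f_\nu([P])=-\kappa(P)+\kappa_0.$$
So $P$ is optimal. The choice of $u$ now implies $P=U$.
\end{proof}

\begin{thm}\label{thm:selfdual}
In a counterexample, $\Ga$ contains no correlation.
\end{thm}
\begin{proof}
Suppose it does, and let $U$ be an optimal vertex of dimension $u$. The orbit $\Ga U$ consists of optimal vertices of dimensions $u$ and $N-u$, and both dimensions occur. Let $S$ be the span of those of dimension $u$. By Lemma~\ref{lem:nested}, $S$ is contained in all those of dimension $N-u$. Hence $S$ is a vertex of $B$, and each member of $\Ga U$ contains $S$ or is contained in it. By \eqref{eq:An}, $f_{\mu_{[U]}}([S])>0$. This contradicts Lemma~\ref{lem:counter}(i).
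\end{proof}

This proves part (i) of Theorem~\ref{thm:main}.

\subsection{The case of rank at most eight}

By Theorem~\ref{thm:selfdual}, $\Ga$ preserves types. Let $D\subset\{1,\dots,N-1\}$ be the set of dimensions of the vertices of $C$. It is nonempty. The next three lemmata hold for all $n$. The first shows that $D$ cannot be too small, and the other two restrict its elements.

\begin{lem}\label{lem:three}
$D$ has at least three elements.
\end{lem}
\begin{proof}
Suppose that $D=\{u,t\}$ with $u\leq t$. Choose vertices $U,T$ of $C$ of dimensions $u,t$, each minimizing $\kappa$ among the vertices of $C$ of its dimension. By Lemma~\ref{lem:counter}(i), after replacing $U$ by a translate we have $\<[U],[T]\>\leq0$. In particular $U\not\subset T$. Put
$$p=\dim(U\cap T),\qquad q=u-p>0,\qquad r=\dim(U\vee T)=t+q.$$
If $p=0$ or $r=N$, then either $U$ and $T$ are antipodal, or $[U]+[T]$ represents a vertex of $C$ of dimension $u+t$ or $u+t-N$. None of this is possible. Thus $p>0$ and $r<N$.

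If $u<t$, let $\ell$ be the affine function with $\ell(u)=\kappa(U)$ and $\ell(t)=\kappa(T)$, and put $\alpha=\ell(0)$, $\beta=\ell(N)$. Duality interchanges $U$ with $T$, $\alpha$ with $\beta$, and $p$ with $N-r$. So we may assume that
\begin{equation}\label{eq:side}
\alpha(N-r)\geq\beta p.
\end{equation}
Then $\alpha>0$, because $\alpha$ and $\beta$ are not both nonpositive. Note that
$$\kappa(U)-\tfrac ut\kappa(T)=\alpha\big(1-\tfrac ut\big).$$

For $s\geq0$ consider the spanning configuration
$$\nu_s:=\mu+s\,\delta_{[U]}+\frac{\kappa(T)-s\<[U],[T]\>}{|[T]|^2}\,\delta_{[T]}.$$
For a vertex $W$ of $C$ put $F_W(s):=f_{\nu_s}([W])$. These are affine functions of $s$, only finitely many different ones occur, and $F_T\equiv0$.

We claim that $F_W(0)<0$ for $W\neq T$. If $\dim W=t$, this follows from $\kappa(W)\geq\kappa(T)$ and $\<[W],[T]\><|[T]|^2$. If $\dim W=u<t$, then $\<[W],[T]\>\leq\frac ut|[T]|^2$, so $F_W(0)\leq-\alpha(1-\frac ut)<0$.

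From \eqref{eq:An} we get
\begin{equation}\label{eq:FU}
F_U(s)=-\kappa(U)+\kappa(T)\Big(\frac pt-\frac q{N-t}\Big)+s\Big(p\Big(1-\frac pt\Big)+\frac{q(N-r)}{N-t}\Big).
\end{equation}
This function has positive slope. So there is a least $s_0>0$ such that $F_W(s_0)=0$ for some vertex $W\neq T$ of $C$. By Proposition~\ref{prop:test}, $\nu_{s_0}$ is semistable.

We may assume that $W\subset T$. Indeed, otherwise $W\vee T$ has dimension $>t$, so it equals $V$ by Lemma~\ref{lem:lattice}. Then $W\cap T\neq0$, as $C$ has no antipodes, and the same lemma allows us to replace $W$ by $W\cap T$. It follows that $\dim W=u<t$. Since $W\cap U\subset T\cap U$, we obtain
$$0=F_W(s_0)=-\kappa(W)+\frac ut\kappa(T)+s_0\Big(\dim(W\cap U)-\frac{pu}t\Big)\leq\Big(1-\frac ut\Big)(s_0p-\alpha).$$
Thus $s_0p\geq\alpha$, and \eqref{eq:side} gives $s_0(N-r)\geq\beta$. On the other hand,
$$\kappa(U)=\ell(p)+\ell(r)-\ell(t)=\kappa(T)\Big(\frac pt-\frac q{N-t}\Big)+\alpha\Big(1-\frac pt\Big)+\frac{\beta q}{N-t}.$$
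Substituting this in \eqref{eq:FU}, we find
$$F_U(s_0)=\Big(1-\frac pt\Big)(s_0p-\alpha)+\frac q{N-t}\big(s_0(N-r)-\beta\big)\geq0.$$
So $F_U(s_0)=0=F_T(s_0)$. By Lemma~\ref{lem:lattice}, $U\cap T$ is a vertex of $C$. Its dimension is $p<u$, a contradiction.
\end{proof}

Vertices of root type play a central role in \cite{Ramos} and \cite{MuehlherrWeiss}. The following lemma about root points is a geometric version of Levitzki's theorem on semigroups of nilpotent operators, for operators of rank one.

\begin{lem}\label{lem:root}
$\wht C$ contains no root point.
\end{lem}
\begin{proof}
For root points $a=[L_a]+[H_a]$ and $b=[L_b]+[H_b]$ in $\wht C$, write $a\to b$ if $L_a\not\subset H_b$. Clearly $a\not\to a$. In a common apartment let $a=e_i-e_j$ and $b=e_k-e_l$. Then $a\to b$ means $i=l$. If also $b\to a$, then $b=-a$, which is impossible. So $a\to b$ implies that $a+b=e_k-e_j$ is the root point $[L_b]+[H_a]$.

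Given a cycle $a_1\to a_2\to\dots\to a_m\to a_1$ with $m\geq3$, we can therefore replace $a_1,a_2$ by $a_1+a_2\in\wht C$ and obtain a shorter cycle. Hence there are no cycles.

Now let $a\in\wht C$ be a root point. The finite orbit $\Ga a$ contains an element $b$ with $b\not\to c$ for all $c\in\Ga a$. Then $L_b\subset H_c$ for all $c\in\Ga a$. This gives $\<[L_b],c\>\geq0$ for all these $c$, and $\<[L_b],b\>=1$. So $f_{\mu_a}([L_b])>0$, contradicting Lemma~\ref{lem:counter}(i).
\end{proof}

\begin{lem}\label{lem:far}
Let $u,t\in D$.
\begin{enumerate}
\item[(i)] If $ut<N$, then $u+t\in D$.
\item[(ii)] If $u+t=N$, then $ut\geq2N$.
\item[(iii)] If $N=8$, then $4\notin D$. If $N=9$, then $3\notin D$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $U,T$ be vertices of $C$ of dimensions $u,t$. By Lemma~\ref{lem:counter}(i) and \eqref{eq:An}, there is $\gamma\in\Ga$ with
\begin{equation}\label{eq:far}
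\dim(U\cap\gamma T)\leq ut/N.
\end{equation}
If $ut<N$, the intersection is $0$. As $U$ and $\gamma T$ are not antipodal, $U\vee\gamma T$ is a vertex of $C$ of dimension $u+t$. This proves (i).

If $u+t=N$, the intersection cannot have dimension $0$, since $C$ has no antipodes. It cannot have dimension $1$ either, since $[U]+[\gamma T]$ would then be a root point. This proves (ii).

For (iii), note that the inequality \eqref{eq:far} can be made strict if $T=U$, by Lemma~\ref{lem:counter}(ii). The same is true if $[T]=[U]+[\gamma'U]$ for some $\gamma'\in\Ga$, because then
$$2f_{\mu_{[T]}}([U])\leq f_{\mu_{[T]}}([T])<0.$$
If $N=8$ and $u=4$, we obtain $\dim(U\cap\gamma U)<2$, which we have just excluded. If $N=9$ and $u=3$, we first obtain $\gamma'$ with $U\cap\gamma'U=0$. Then $T=U\vee\gamma'U$ is a vertex of $C$ of dimension $6$ with $[T]=[U]+[\gamma'U]$. So $\dim(U\cap\gamma T)<2$ for some $\gamma$, which is again excluded.
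\end{proof}

\begin{thm}\label{thm:small}
There is no counterexample with $n\leq8$.
\end{thm}
\begin{proof}
By duality, Lemma~\ref{lem:far} also applies to the set $\{N-u:u\in D\}$. If $1\in D$, repeated use of its part (i) gives $N\in D$, which is absurd. So $D\subset\{2,\dots,N-2\}$. We show that $|D|\leq2$ for $N\leq9$, contradicting Lemma~\ref{lem:three}.

For $N\leq5$ there is nothing to prove. If $N=6$, then $3\notin D$ by Lemma~\ref{lem:far}(ii). If $N=7$, the same statement shows that $D$ contains at most one of $2,5$ and at most one of $3,4$.

If $N=8$, then $4\notin D$. By Lemma~\ref{lem:far}(i), it follows that $2\notin D$, and dually $6\notin D$. So $D\subset\{3,5\}$.

If $N=9$, then $3\notin D$ and dually $6\notin D$. Since $2\in D$ would imply $4\in D$ and then $6\in D$, we have $2\notin D$, and dually $7\notin D$. So $D\subset\{4,5\}$.
\end{proof}

Theorems~\ref{thm:selfdual} and \ref{thm:small} together give Theorem~\ref{thm:main}.

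\begin{rem}
In Lemma~\ref{lem:nested} the correlation is only used to find optimal vertices of complementary dimensions. For vertices of dimensions $u$ and $u'$ with $u+u'\neq N$, the right hand side of \eqref{eq:key} acquires the term $(1-\frac{u+u'}N)\dim T$. It is then no longer maximal at both $U$ and $U'$. This is the point at which our argument stops for type preserving groups in higher rank.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AbramenkoBrown}
P.~Abramenko, K.~S.~Brown, \emph{Buildings: Theory and Applications}, GTM 248, Springer 2008.

\bibitem{BalserLytchak}
A.~Balser, A.~Lytchak, \emph{Centers of convex subsets of buildings}, Ann.\ Global Anal.\ Geom.\ 28, 201--209 (2005).

\bibitem{BMR}
M.~Bate, B.~Martin, G.~R\"ohrle, \emph{The strong Centre Conjecture: an invariant theory approach}, J.~Algebra 372, 505--530 (2012).

\bibitem{Edifices}
M.~Bate, B.~Martin, G.~R\"ohrle, \emph{Edifices: Building-like spaces associated to linear algebraic groups}, arXiv:2305.11770.

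\bibitem{BridsonHaefliger}
M.~Bridson, A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer 1999.

\bibitem{Hamidoune}
Y.~O.~Hamidoune, \emph{An isoperimetric method in additive theory}, J.~Algebra 179, 622--630 (1996).

\bibitem{KLM}
M.~Kapovich, B.~Leeb, J.~Millson, \emph{Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J.~Differential Geom.\ 81, 297--354 (2009).

\bibitem{Kempf}
G.~R.~Kempf, \emph{Instability in invariant theory}, Ann.\ of Math.\ 108, 299--316 (1978).

\bibitem{KleinerLeeb}
B.~Kleiner, B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ.\ Math.\ IH\'ES 86, 115--197 (1997).

\bibitem{KleinerLeeb2}
B.~Kleiner, B.~Leeb, \emph{Rigidity of invariant convex sets in symmetric spaces}, Invent.\ Math.\ 163, 657--676 (2006).

\bibitem{LeebRamos}
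B.~Leeb, C.~Ramos-Cuevas, \emph{The center conjecture for spherical buildings of types $F_4$ and $E_6$}, Geom.\ Funct.\ Anal.\ 21, 525--559 (2011).

\bibitem{Mader}
W.~Mader, \emph{\"Uber den Zusammenhang symmetrischer Graphen}, Arch.\ Math.\ 21, 331--336 (1970).

\bibitem{MuehlherrTits}
B.~M\"uhlherr, J.~Tits, \emph{The center conjecture for non-exceptional buildings}, J.~Algebra 300, 687--706 (2006).

\bibitem{MuehlherrWeiss}
B.~M\"uhlherr, R.~Weiss, \emph{Receding polar regions of a spherical building and the center conjecture}, Ann.\ Inst.\ Fourier 63, 479--513 (2013).

\bibitem{Mumford}
D.~Mumford, \emph{Geometric Invariant Theory}, Springer 1965.

\bibitem{Ramos}
C.~Ramos-Cuevas, \emph{The Center Conjecture for thick spherical buildings}, arXiv:0909.2761.

\bibitem{Ramos2}
C.~Ramos-Cuevas, \emph{Subcomplexes and fixed point sets of isometries of spherical buildings}, arXiv:1408.3017.

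\bibitem{Rousseau}
G.~Rousseau, \emph{Immeubles sph\'eriques et th\'eorie des invariants}, C.~R.\ Acad.\ Sci.\ Paris 286 (1978).

\bibitem{Sturm}
K.-T.~Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp.\ Math.\ 338, 357--390 (2003).

\bibitem{Tits}
J.~Tits, \emph{Buildings of spherical type and finite BN-pairs}, LNM 386, Springer 1974.

\bibitem{Watkins}
M.~E.~Watkins, \emph{Connectivity of transitive graphs}, J.~Combin.\ Theory 8, 23--29 (1970).

\end{thebibliography}
\end{document}
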